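\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\tauc}{\tau_c}
\newcommand{\nuc}{\nu_c}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Packing and Covering Directed Triangles with One Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of McDonald, Puleo, and Tennenhouse that a directed multigraph whose largest family of arc-disjoint directed triangles has size $t\geq 1$ can be made free of directed triangles by deleting at most $2t-1$ arcs. The proof consists of Menger's Theorem and a single reduction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a graph $G$, write $\nu(G)$ for the largest number of pairwise edge-disjoint triangles in $G$, and $\tau(G)$ for the smallest number of edges meeting all of its triangles. The bounds $\nu(G)\leq\tau(G)\leq 3\nu(G)$ are immediate, and Tuza~\cite{Tuza} conjectured that the factor $3$ can be replaced by $2$.

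Haxell~\cite{Haxell} obtained the factor $\frac{66}{23}$, which recent preprints of Yi~\cite{Yi}, Wang~\cite{Wang}, and Nguyen~\cite{Nguyen} lower in turn to $\frac{63}{22}$, $\frac{165}{59}$, and $\frac{8}{3}$. The conjecture itself is known for several classes of graphs, including planar graphs (Tuza~\cite{Tuza}), odd-wheel-free graphs (Aparna Lakshmanan, Bujt\'as, and Tuza~\cite{LBT}), and graphs of maximum average degree below $7$ (Puleo~\cite{Puleo}).

Tuza~\cite{Tuza} also raised the directed version of the problem. Our directed multigraphs are finite and loopless, and may have both parallel arcs and digons. From now on a \emph{triangle} is a directed cycle of length $3$, a \emph{packing} is a family of pairwise arc-disjoint triangles, and a \emph{cover} is a set of arcs meeting every triangle. Let $\nuc(D)$ and $\tauc(D)$ be the sizes of a largest packing and a smallest cover of $D$. McDonald, Puleo, and Tennenhouse answered Tuza's question as follows.

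\begin{theorem}[\cite{MPT}]\label{thm:main}
Every directed multigraph $D$ that contains a triangle satisfies $\tauc(D)<2\nuc(D)$.
\end{theorem}

The purpose of this note is to simplify their proof, which is the only one we know of. They take a largest packing of triangles through a vertex $v$, delete $v$ and the arcs of the packing, and apply induction. This readily gives $\tauc\leq 2\nuc$, but it gives the strict inequality only if some triangle survives. About half of their proof deals with the case in which none does, by constructing a strictly larger packing. They exchange one or two packed triangles for a new one, form a second residual multigraph, and show that its packing number is $1$ or $2$. A further cover and a second appeal to induction then show that this number equals the number of discarded triangles.

Our observation is that there is no need to construct a larger packing. The exchange may shrink the packing by one triangle, but in that event it also spares two arcs from deletion, and this is exactly the rate that the theorem allows. We therefore make the exchange \emph{before} applying induction. The resulting proof has one residual multigraph, one cover, and one appeal to induction, and the packing number of the residual multigraph never has to be determined.

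The bound $2\nuc-1$ is attained by a single triangle and by the rotational tournament on five vertices~\cite{Tuza}, but it is conjectured in~\cite{MPT} that $\tauc\leq\frac32\nuc$ always holds. In this direction, Cooper, Grzesik, Kabela, and Kr\'al'~\cite{CGKK} proved that $\tauc(D)\leq 1.8\,\nuc(D)+o(n^2)$ when $D$ has $n$ vertices and no parallel arcs. Their asymptotic bound does not imply Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}

We keep two ideas from~\cite{MPT}: the use of Menger's Theorem at a vertex, in a reduction modeled on those of Puleo~\cite{Puleo}, and the exchange of triangles justified by a common head or tail. The only result we assume is Menger's Theorem (see \cite[Section~9.1]{Schrijver}): for distinct vertices $s,t$ of a directed multigraph, the largest number of arc-disjoint directed $(s,t)$-paths equals the smallest number of arcs meeting all such paths.

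Let $D$ be a counterexample with as few vertices as possible, so that $\tauc(D)\geq 2\nuc(D)>0$, and fix a vertex $v$. The \emph{base} of a triangle through $v$ is its arc opposite $v$. Let $\cR$ be a largest packing of triangles through $v$, let $p=|\cR|$, and let $B$ be the set of its $p$ bases.

Some set $X$ of $p$ arcs meets every triangle through $v$. To see this, take new vertices $s,t$ and $w^+,w^-$ for $w\neq v$, and redraw each arc $v\to w$ as $s\to w^+$, each arc $w\to v$ as $w^-\to t$, and each other arc $u\to w$ as $u^+\to w^-$. The triangles through $v$ become exactly the directed $(s,t)$-paths, so Menger's Theorem provides $X$.

Since $\tauc(D)>\nuc(D)\geq |B|$, some triangle $T$ has no arc in $B$. Choose $T$ to miss $v$ if possible. Let $\cQ$ consist of the members of $\cR$ that are arc-disjoint from $T$, let $q=|\cQ|$, and obtain $D'$ from $D-v$ by deleting the bases of $\cQ$. Adding $X$ and these $q$ bases to a cover of $D'$ gives a cover of $D$, so
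\begin{equation}\label{eq:cover}
\tauc(D)\leq p+q+\tauc(D').
\end{equation}
It suffices to show that $D'$ has a triangle and that
\begin{equation}\label{eq:pack}
2\nuc(D)\geq p+q+2\nuc(D'),
\end{equation}
since then $\tauc(D')\geq 2\nuc(D')$ and $D'$ is a smaller counterexample.

If $T$ misses $v$, then $T$ lies in $D'$ and $\cQ=\cR$. Adding $\cR$ to a largest packing of $D'$ gives~\eqref{eq:pack}.

Now let $T$ pass through $v$. It shares an arc with some member of $\cR$, by maximality, and it can share only its two arcs at $v$. Thus $p-2\leq q<p$. In particular $p+q<2p\leq\tauc(D)$, so $D'$ has a triangle by~\eqref{eq:cover}. By the choice of $T$, each triangle $U$ of $D'$ contains an arc $e\in B$, necessarily the base of a member of $\cR\setminus\cQ$. That member shares an arc at $v$ with $T$, so $e$ and the base of $T$ are distinct arcs with a common head or tail. Hence $U$ does not contain the base of $T$. We may therefore add $\cQ\cup\{T\}$ to a largest packing of $D'$, and \eqref{eq:pack} follows because $2(q+1)\geq p+q$. \qed

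\end{document}
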